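\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\grad}{grad}

\title{From the c-Map to Arbitrary Quaternionic Geometry:\\
Supersymmetric Instantons in $N=2$, $D=4$ Supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We construct the supersymmetric multi-centre instantons of ungauged $N=2$,
$D=4$ supergravity for an arbitrary quaternionic hypermultiplet manifold.
The manifold need not come from the c-map and need not have any isometry.
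The solutions follow from $2N_H$ harmonic functions through stabilisation
equations on the twistor space. We prove that the construction is complete:
every asymptotically Euclidean solution with one Killing spinor and non-zero
hypermultiplet scalar charge is of this form. For point sources we obtain the
exact action and the exact equations for the positions of the centres. For
type II strings on a Calabi-Yau threefold this gives closed formulae for the
D-instantons and fivebrane instantons of the one-loop corrected theory with
any prepotential, and it gives the solutions of the D-instanton corrected
theory in terms of its twistor lines. The T-duals of BPS black holes are
recovered at tree level.
\end{abstract}

\section{Introduction}

Euclidean branes wrapped on cycles of a Calabi-Yau threefold appear in four
dimensions as instantons, whose long range fields are the hypermultiplet
scalars. Behrndt, Gaida, L\"ust, Mahapatra and Mohaupt \cite{BGLMM} obtained a
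large class of such solutions by applying the c-map \cite{cmap} to the
stationary BPS solutions of the vector multiplet sector \cite{BLS}. Their
instantons are specified by harmonic functions obeying an integrability
condition, and part of the scalars is given by quadratures. Supersymmetry was
inferred from T-duality.

The tree level theory has since been studied in detail. Gutperle and Spalinski
interpreted the instantons as null geodesic submanifolds of the moduli space
\cite{GS}, and the universal hypermultiplet was analysed in \cite{TV}.
De Vroome and Vandoren \cite{dVV} treated general Calabi-Yau
compactifications. They obtained D-instantons from the c-map and fivebrane
instantons from a separate Bogomol'nyi bound; the supersymmetry of the latter
is stated as an expectation in \cite{dV}. Further work on the Euclidean c-map
includes \cite{more}. Recently it was shown that the leading long distance
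interaction between two identical D-instantons vanishes \cite{HP}.

The true moduli space, however, is not a c-map space. Its metric is corrected
at one loop \cite{loop}, by D-instantons \cite{APSV,AB} and by fivebranes
\cite{APP}, and the corrections break the continuous isometries. There is then
no black hole to dualize. What survives is the twistor description of a
quaternionic manifold. Its relevance was recognized by G\"unaydin, Neitzke,
Pioline, Vandoren and Waldron \cite{NPV,GNPW}, whose work is the closest to
ours. They identified the Killing spinor of a spherically symmetric solution
with the fibre coordinate of the twistor space, showed that BPS geodesics lift
to holomorphic geodesics on that space, and integrated them for the tree level
c-map. To our knowledge, neither the multi-centre solutions for a general
quaternionic target nor a proof that no other supersymmetric instantons exist
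has been given. The existing classifications concern Lorentzian signature
\cite{HMO}, or Euclidean signature without hypermultiplets \cite{GuSa}.

In this paper we solve both problems. We find equations without space-time
derivatives which turn any $2N_H$ harmonic functions into a supersymmetric
solution, for every quaternionic manifold and in every supersymmetric
background of the gravity and vector multiplets. We then show that a single
Killing spinor forces an asymptotically Euclidean solution with non-zero
scalar charge to be of this type. No symmetry, ansatz or reality condition on
the scalars is assumed. For point sources the positions obey a
four-dimensional version of Denef's equations \cite{Denef}, whose form receives
no corrections, and the action is the critical value of a holomorphic function
on one twistor line. As an application we write down all these instantons for
the full perturbative moduli space of a Calabi-Yau compactification.

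Two older ideas enter. Harmonic maps into flat totally geodesic submanifolds
are a classical way to generate solutions \cite{NK}, and the points of a
twistor space correspond to null totally geodesic submanifolds \cite{twistor}.
The present construction rests on an explicit formula for flat coordinates on
these submanifolds.

The paper is organized as follows. Section 2 recalls the tree level solutions.
In section 3 we review the supergravity theory and the twistor description of
its moduli space, and derive the flat coordinates. Section 4 contains the main
results: first the universal sector, then Calabi-Yau compactifications, and
finally the general solution with the proof of completeness. We conclude in
section 5.

\section{Black holes and D-instantons at tree level}

We write $n=N_H$ and let $I=0,\dots,n-1$ and $A=1,\dots,n-1$. Symplectic
vectors $a=(a^I,\wt a_I)$ are paired by
$\la a,b\ra=\wt a_Ib^I-a^I\wt b_I$. Let $F(X)$ be a prepotential, homogeneous
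of degree two, and let $\cV=(X^I,F_I)$. A stationary BPS solution is
determined by a vector $H$ of $2n$ harmonic functions through the
stabilisation equations \cite{BLS}
\begin{equation}\label{stab0}
 i(\cV-\bar\cV)=H\,,\qquad
 \Sigma(H)\equiv i(\bar X^IF_I-X^I\bar F_I)\,.
\end{equation}
The function $\Sigma$ is homogeneous of degree two. For a charge vector
$\gamma$ it is the squared central charge at the attractor point,
$\Sigma(\gamma)=|Z_{\rm min}|^2$. The dual instanton of \cite{BGLMM} has a flat
Einstein metric and
\begin{equation}\label{tree}
 e^{2\varphi}=\Sigma(H)\,,\qquad z^A=X^A/X^0\,,
\end{equation}
where $\varphi$ is the dilaton and $H$ is now harmonic on $\mathbb R^4$. The
R-R scalars come from the gauge potentials. For $H=h+\gamma/r^2$ the string
frame metric $e^{2\varphi}dx^2$ is a wormhole between two flat regions. If $h$
is proportional to $\gamma$, its neck is at the self-dual radius
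$r^2=|Z_{\rm min}|e^{-\varphi_\infty}$.

Our aim is to replace (\ref{stab0}) by equations that refer only to the
hypermultiplet geometry.

\section{$N=2$, $D=4$ supergravity and quaternionic geometry}

\subsection{Action, equations of motion and supersymmetry}

We use units with $8G_N=1$. The Euclidean action is
\begin{equation}\label{action}
 S=\frac1{2\pi}\int d^4x\sqrt G\,\left\{-R+\wt g_{uv}\,\p_\mu q^u\p^\mu q^v
 +\mathcal L_{\rm vector}\right\},
\end{equation}
where $\mathcal L_{\rm vector}$ does not depend on the $4n$ scalars $q^u$.
These enter the Einstein equation only through
$\wt g_{uv}\p_\mu q^u\p_\nu q^v$, and they obey
\begin{equation}\label{eom}
 \nabla^\mu\p_\mu q^w\equiv
 \Box_Gq^w+\wt\Gamma^w_{uv}\,\p_\mu q^u\p^\mu q^v=0\,.
\end{equation}
The metric $G$ is real and positive. Instantons require some scalars to be
imaginary, and which ones depends on the type of instanton. We therefore let
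$q$ take values in the complexification $\cM$ of the quaternionic manifold.
All tensors are continued holomorphically, and barred fields are independent
of unbarred ones. Every real Euclidean form of the theory is contained in this
setting.

We need the following standard facts \cite{BW}. Locally
$T\cM=\cE\otimes\cH$, where $\cE$ has rank $2n$ and $\cH$ has rank two. The
Levi-Civita connection is a tensor product connection. It preserves symplectic
forms $(\ ,\ )$ on $\cE$ and $[\ ,\ ]$ on $\cH$, and
$\wt g(e\otimes a,e'\otimes b)=(e,e')[a,b]$. The curvature of $\cH$ is fixed by
local supersymmetry. In the normalization (\ref{action}), where $\wt g$ has
scalar curvature $-4n(n+2)$, it is
\begin{equation}\label{curv}
 R^{\cH}(e\otimes a,e'\otimes b)\,\pi
 =\tfrac12\,(e,e')\,\big([a,\pi]\,b+[b,\pi]\,a\big)\,.
\end{equation}
For $n=1$ this is part of the definition of a quaternionic manifold.

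The eight supersymmetry parameters form a Dirac spinor $\epsilon$ with values
in $q^*\cH$. The gravitino, gaugino and hyperino conditions have the form
\cite{BW,GuSa}
\begin{equation}\label{KSE}
 (\hat\nabla_\mu\otimes1+1\otimes D_\mu)\,\epsilon=0\,,\qquad
 (\mathcal G\otimes1)\,\epsilon=0\,,\qquad
 \gamma^\mu[\p_\mu q,\epsilon]=0\,.
\end{equation}
Here $D$ is the connection of $\cH$, and the last bracket contracts the two
$\cH$ indices. The connection $\hat\nabla$ contains the spin connection, the
K\"ahler connection and the graviphoton, while $\mathcal G$ is algebraic. We
will only use that $\hat\nabla$ and $\mathcal G$ act on the spinor index alone
and do not depend on $q$.

\subsection{Twistor space and flat null submanifolds}

Let $\pi$ be a non-zero vector in a fibre of $\cH$, and let $t\in\mathbb{CP}^1$
label its direction. On the space of pairs $(q,\pi)$ we define a one-form
$\theta$ and an $\cE$-valued one-form $v$ by
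\begin{equation}
 \theta=[\pi,D\pi]\,,\qquad v(e\otimes a)=[\pi,a]\,e\,.
\end{equation}
A vector is called horizontal if it is annihilated by $D\pi$. For
$Y\in T\cM$ we write $\nabla_Y$ for the derivative along the horizontal lift.
From (\ref{curv}) we get
\begin{equation}\label{dtheta}
 d\theta(X,Y)=2[D_X\pi,D_Y\pi]-\big(v(X),v(Y)\big)\,.
\end{equation}
On the $(4n+1)$-dimensional space of pairs $(q,t)$ the restriction of
$d\theta$ to $\ker\theta$ therefore has rank $2n$. By Pfaff's theorem there are
locally $2n+1$ independent functions $\Xi=(\xi^I,\wt\xi_I)$ and $\alpha$ of
$(q,t)$ such that
\begin{equation}\label{darboux}
 \cX\equiv d\alpha+\la\Xi,d\Xi\ra=N\theta\,,\qquad N\neq0\,.
\end{equation}
These are the Darboux coordinates of the twistor space \cite{twistor}. At
fixed $q$ they trace out the twistor line of $q$. We call a function of
$(\Xi,\alpha)$ a \emph{twistor function}, and a level set of $(\Xi,\alpha)$ a
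\emph{leaf}. The leaves are the $2n$-dimensional integral manifolds of
$\theta=v=0$.

The kernel of the closed form (\ref{dtheta}) is integrable, and it consists of
the horizontal lifts of $\cE\otimes\pi$. Hence $\pi$ can be normalized to be
parallel along a leaf, which we always do. The leaf projects to a submanifold
of $\cM$ with tangent spaces $\cE\otimes\pi$. This submanifold is null because
$[\pi,\pi]=0$, and it is totally geodesic because $\pi$ is parallel.
Contracting $d\cX=dN\wedge\theta+N\,d\theta$ with a vector along the leaf shows
that $N$ is constant on it.

\medskip\noindent{\bf Flat coordinates}\\[2pt]
We claim that each leaf is flat, with affine coordinates
\begin{equation}\label{Hdef}
 H(q,t)=4i\,\frac{\p_t\Xi}{\cX(\p_t)}
 =\frac{4i\,\p_t\Xi}{\p_t\alpha+\la\Xi,\p_t\Xi\ra}\,.
\end{equation}
To see this, let $f$ be a twistor function. Its differential vanishes where
$\theta$ and $v$ do, so
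\begin{equation}\label{df}
 df=(f_1,v)+\dot f\,\theta
\end{equation}
for some $f_1\in\cE$ and some function $\dot f$. The gradient, defined by
$\wt g(\grad f,Y)=\nabla_Yf$, is $\grad f=f_1\otimes\pi$. It is tangent to the
leaf.

First, $f_1$ is parallel along the leaf. Take $X=e\otimes\pi$ and any $Y$.
Differentiating the identity $\nabla_{e\otimes\pi}f=0$ horizontally gives
$\nabla^2f(Y,X)=0$. By the Ricci identity, $\nabla^2f(X,Y)$ differs from this
by the vertical derivative of $f$ in the direction $R^{\cH}(X,Y)\pi$. By
(\ref{curv}) that direction is proportional to $\pi$, and $f$ does not depend on
the scale of $\pi$. Thus $\nabla^2f(X,Y)=0$ for all $Y$, as required.

Second, the vertical derivative in a direction $b\in\cH$ is
$\p_bf=[\pi,b]\dot f$. Since parallel transport is linear, $\p_b$ commutes with
horizontal derivatives when $b$ is transported in parallel. Apply $\p_b$ to
$\nabla_{e\otimes a}f=[\pi,a](f_1,e)$ and then set $a=\pi$. The result is
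$[\pi,b]\nabla_{e\otimes\pi}\dot f=[b,\pi](f_1,e)$, that is
\begin{equation}\label{fdot}
 \nabla_{e\otimes\pi}\dot f=-(f_1,e)\,.
\end{equation}

Now let $f$ run over the components of $\Xi$, and define
$L:\cE\to\mathbb C^{2n}$ by $Le=(\Xi_1,e)$. Evaluating $d\cX$ on horizontal
vectors gives
\begin{equation}\label{Lsymp}
 2\la Le,Le'\ra=-N(e,e')\,,
\end{equation}
so $L$ is invertible. Since $H=4i\,\dot\Xi/N$, equation (\ref{fdot}) says
\begin{equation}\label{dH}
 dH(e\otimes\pi)=-\frac{4i}{N}\,Le\,.
\end{equation}
Both $L$ and $N$ are parallel along the leaf. Hence $dH$ is a parallel coframe
of the leaf, which proves the claim. In particular $(\Xi,\alpha,H)$ are local
coordinates on the space of pairs $(q,t)$. Combining (\ref{Lsymp}) and
(\ref{dH}) with $\wt g(e\otimes\pi,Y)=(e,v(Y))$, we also find
\begin{equation}\label{key}
 \wt g(X,Y)=-\tfrac i2\,\la dH(X),\nabla_Y\Xi\ra
 \qquad\text{for $X$ tangent to the leaf and any $Y$.}
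\end{equation}

\subsection{Type II compactifications and the universal sector}

For a Calabi-Yau compactification the coordinates on $\cM$ are
$\phi=e^{-2\varphi}$, the axion $\sigma$, the moduli $z^A,\bar z^A$ and the R-R
scalars $\zeta=(\zeta^I,\wt\zeta_I)$. We set
\begin{equation}
 z^0=1\,,\qquad \Pi=(z^I,F_I(z))\,,\qquad
 K=e^{-\cK}=i(\bar z^IF_I-z^I\bar F_I)\,.
\end{equation}
The perturbative metric is the c-map metric with a one-loop deformation
\cite{loop}. The deformation parameter is $c=\chi/192\pi$ for type IIB and
$c=-\chi/192\pi$ for type IIA, where $\chi$ is the Euler number. For $c<0$ there
is a curvature singularity at $\phi=-2c$. We take the Darboux coordinates from
section 2.2 of \cite{AB}; our $\alpha$ is their
$-2\alpha-\xi^I\wt\xi_I$. For $t\neq0,\infty$ they are
\begin{equation}\label{lines}
 \Xi=\zeta+\cR\,(t^{-1}\Pi-t\,\bar\Pi)\,,\qquad
 \alpha=\sigma+\la\Xi,\zeta\ra-8ic\log t\,,\qquad
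 \cR^2K=4(\phi+c)\,.
\end{equation}
Using $\la\Pi,\bar\Pi\ra=-iK$ one finds $\cX(\p_t)=8i\phi/t$, so that
(\ref{Hdef}) becomes
\begin{equation}\label{HCY}
 H=\frac{t\,\p_t\Xi}{2\phi}\,.
\end{equation}

The universal sector has $n=1$ and $F=-\frac i4(X^0)^2$. With
$w=\wt\zeta_0+\frac i2\zeta^0$ and $\bar w=\wt\zeta_0-\frac i2\zeta^0$ its
metric is
\begin{equation}\label{UH}
 2\wt g=\frac{\phi+2c}{\phi^2}\left(\frac{d\phi^2}{\phi+c}+dw\,d\bar w\right)
 +\frac{(\phi+c)\,(D\sigma)^2}{16\phi^2(\phi+2c)}\,,\qquad
 D\sigma=d\sigma-i(\bar w\,dw-w\,d\bar w)\,.
\end{equation}

\section{Supersymmetric instantons}

Our central result is the following. Choose constants $\Xi_0,\alpha_0$ and a
vector $H(x)$ of $2n$ harmonic functions, and determine the $4n+1$ unknowns
$q^u(x)$, $t(x)$ from
\begin{equation}\label{main}
 \boxed{\ \Xi(q,t)=\Xi_0\,,\qquad \alpha(q,t)=\alpha_0\,,\qquad
 \frac{4i\,\p_t\Xi}{\p_t\alpha+\la\Xi,\p_t\Xi\ra}=H(x)\,.\ }
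\end{equation}
Then $q(x)$ is a supersymmetric solution, and every charged, asymptotically
Euclidean supersymmetric solution arises in this way.

A point source at $x_i$ is specified by a twistor function $f_i$. Its charges
$\gamma_i$, $k_i$ are defined by
\begin{equation}\label{charges}
 df_i=2\pi i\left(\la\gamma_i,d\Xi\ra+\tfrac12k_i\,\cX\right)
 \qquad\text{at }(\Xi_0,\alpha_0)\,.
\end{equation}
For such sources in flat space we will find
\begin{equation}\label{bubble}
 H=h+\sum_i\frac{\gamma_i}{|x-x_i|^2}\,,\qquad
 \la\gamma_i,h\ra+\sum_{j\neq i}\frac{\la\gamma_i,\gamma_j\ra}{|x_i-x_j|^2}
 =-2ik_i\,,
\end{equation}
and the action is a critical value on the twistor line of the vacuum,
\begin{equation}\label{Sinst}
 S_{\rm inst}=\operatorname*{ext}_t\,\sum_if_i(q_\infty,t)\,.
\end{equation}

These statements are made precise and derived in section 4.3. Before that we
solve the universal sector directly in section 4.1, which gives an independent
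check. In section 4.2 we work out (\ref{main}) for Calabi-Yau
compactifications.

\subsection{Dilaton supergravity}

Consider (\ref{UH}) in flat space. The truncation $\zeta^0=\sigma=0$ is
consistent, since it is the fixed locus of an isometry. With
$\cR=2\sqrt{\phi+c}$ it leaves the metric
$\phi^{-2}(\phi+2c)(d\cR^2+d\wt\zeta_0^{\,2})$. The stress tensor vanishes if
$d\wt\zeta_0=\pm i\,d\cR$. Both scalar equations then state that the current
$\phi^{-2}(\phi+2c)\,\p_\mu\cR=-2\,\p_\mu(\sqrt{\phi+c}/\phi)$ is conserved.
Therefore
\begin{equation}\label{check1}
 \Box\left(e^{\varphi}\sqrt{1+c\,e^{2\varphi}}\right)=0\,.
\end{equation}
At $c=0$ this is the D-instanton of \cite{BGLMM}.

A second null configuration has $w$ constant and
$D\sigma=4i\,\frac{\phi+2c}{\phi+c}\,d\phi$, with $\bar w$ free. The equations
for $\sigma$ and $\phi$ both reduce to $\Box V=0$ with $V=1/\phi$. The
variation of $\bar w$ gives no condition. The variation of $w$ gives
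$\p^\mu\big(V(1+2cV)\p_\mu\bar w\big)=\p^\mu V\p_\mu\bar w$. Together,
\begin{equation}\label{check2}
 \Box V=0\,,\qquad \Box\big((1+2cV)\,\bar w\big)=0\,.
\end{equation}
This is a fivebrane instanton with a R-R field. We will recover (\ref{check1})
from leaves at finite non-zero $t$, and (\ref{check2}) from leaves at $t=0$.

\subsection{Calabi-Yau instantons with quantum corrections}

\subsubsection{D-instantons at one loop}

Take a leaf with $t\neq0,\infty$ and define
\begin{equation}
 \cV=\frac{i\cR}{2\phi\,t}\,\Pi\,,\qquad
 \bar\cV=-\frac{i\cR\,t}{2\phi}\,\bar\Pi\,.
\end{equation}
By (\ref{lines}), equation (\ref{HCY}) becomes $i(\cV-\bar\cV)=H$. Thus the
stabilisation equations (\ref{stab0}) are not corrected. The definition of
$\cV$ gives $\Sigma(H)=(\phi+c)/\phi^2$ and $t^2=-\bar X^0/X^0$. The first two
equations in (\ref{main}) are linear in $\zeta$ and $\sigma$. Absorbing a
constant into $\sigma_0$, we obtain the complete solution
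\begin{equation}\label{Dsol}
\begin{aligned}
 z^A&=\frac{X^A}{X^0}\,,\qquad \bar z^A=\frac{\bar X^A}{\bar X^0}\,,&
 \qquad e^{2\varphi}&=\frac{2\,\Sigma(H)}{1+\sqrt{1+4c\,\Sigma(H)}}\,,\\
 \zeta&=\Xi_0+2i\,e^{-2\varphi}\,(\cV+\bar\cV)\,,&
 \sigma&=\sigma_0-\la\Xi_0,\zeta\ra+4ic\log\frac{\bar X^0}{X^0}\,.
\end{aligned}
\end{equation}
The positive square root is the branch connected to weak coupling. For real
$H$, real $\sigma_0$ and imaginary $\Xi_0$, the R-R scalars are imaginary and
the other fields are real. At $c=0$ we recover (\ref{tree}) and the known tree
level solutions \cite{BGLMM,dVV,NPV}. No integrability condition on $H$ is
needed. For $n=1$ and a single harmonic function, $\sqrt\Sigma$ is harmonic,
which is (\ref{check1}).

For $c>0$ and real $H$ the solution is regular wherever the tree level solution
with the same $H$ is. Its core is different, however. Near a centre with
$\Sigma(\gamma)>0$,
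\begin{equation}\label{throat}
 e^{2\varphi}dx^2\ \longrightarrow\
 \frac{|Z_{\rm min}|}{\sqrt c}\left(\frac{dr^2}{r^2}+d\Omega_3^2\right).
\end{equation}
The second flat region of the wormhole is replaced by a semi-infinite throat.
For $c<0$ the solution reaches the curvature singularity $\phi=-2c$ on the
surface $\Sigma(H)=1/(4|c|)$, before it reaches such a centre.

A D-instanton of charge $\gamma_i$ has $f_i=2\pi i\la\gamma_i,\Xi\ra$, so
$k_i=0$. Let $\gamma=\sum_i\gamma_i$ and $Z_\gamma=\la\gamma,\Pi\ra/\sqrt K$.
The critical points in (\ref{Sinst}) are $t=\pm iZ_\gamma/|Z_\gamma|$. The upper
sign gives
\begin{equation}\label{SD}
 S_{\rm inst}=8\pi\sqrt{\phi+c}\;|Z_\gamma|+2\pi i\la\gamma,\zeta\ra\,,
\end{equation}
with all fields evaluated at infinity. This agrees with the exponent of the
D-instanton corrections to the metric found in \cite{APSV}. For two mutually
non-local centres, inserting $h$ from (\ref{HCY}) into (\ref{bubble}) fixes the
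separation,
\begin{equation}
 |x_1-x_2|^2=\frac{\phi}{2\sqrt{\phi+c}}\;
 \frac{\la\gamma_1,\gamma_2\ra\,|Z_{\gamma_1}+Z_{\gamma_2}|}
 {{\rm Im}\,(Z_{\gamma_1}\bar Z_{\gamma_2})}\,.
\end{equation}

Such bound states exist as solutions regular away from the centres for every
prepotential with $n\geq2$ and every $c\geq0$. Indeed, the map $\cV\mapsto H$
is homogeneous and locally invertible, because ${\rm Im}\,F_{IJ}$ is
non-degenerate. So any admissible $h$ lies in an open convex cone $\mathcal C$
on which (\ref{stab0}) has a smooth solution with $\Sigma>0$ and $X^0\neq0$.
Choose $y,y_1,y_2$ with $\la h,y\ra=\la y_1,y_2\ra=1$ and all other pairings
among these four vectors zero, and put
\begin{equation}
 \gamma_1=h+\varepsilon y_1+\tfrac13\varepsilon^2y\,,\qquad
 \gamma_2=h+\varepsilon y_2-\tfrac13\varepsilon^2y\,.
\end{equation}
Then $\la\gamma_1,\gamma_2\ra=-\la\gamma_1,h\ra=\la\gamma_2,h\ra
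=\varepsilon^2/3$, so (\ref{bubble}) holds at unit separation. For small
$\varepsilon$ both charges lie in $\mathcal C$, and by convexity so does $H(x)$
for all $x$. To get integer charges, move the $\gamma_i$ to nearby rational
points, adjust $h$ and the separation, and rescale the $\gamma_i$ and
$|x_1-x_2|^2$ by a common factor.

The solution also answers a question raised in \cite{BGLMM} about the meaning of
the self-dual radius. Take $c=0$, real $\zeta_\infty$ and one centre with $h$
proportional to $\gamma$, so that
$e^\varphi=e^{\varphi_\infty}+|Z_\gamma|/r^2$. Since $\la\gamma,H\ra=0$, the
point $t(x)$ stays critical, and (\ref{SD}) evaluated on the local fields
equals the constant $2\pi i\la\gamma,\Xi_0\ra$. The same expression for the
charge $-\gamma$ therefore has real part
\begin{equation}\label{neck}
 8\pi|Z_\gamma|\left(2e^{-\varphi}-e^{-\varphi_\infty}\right).
\end{equation}
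This vanishes exactly at $r^2=|Z_\gamma|e^{-\varphi_\infty}$. The neck is the
place where anti-instantons cease to be exponentially suppressed.

\subsubsection{Fivebrane instantons at one loop}

The coordinates (\ref{lines}) are singular at $t=0$. As usual \cite{APSV,AB}, the
poles are removed by a contact transformation generated by the prepotential.
Put
\begin{equation}
 \mu_I=\wt\xi_I-F_I(\xi)\,,\qquad
 \beta=-\tfrac12(\alpha+\xi^I\mu_I)+4ic\log\xi^0\,.
\end{equation}
Homogeneity gives $F_I\,d\xi^I=\xi^I\,dF_I$, and so
\begin{equation}\label{Xplus}
 \cX^+\equiv-\frac{\cX}{2\xi^0}
 =d\Big(\mu_0+\frac{4ic}{\xi^0}\Big)+\frac1{\xi^0}\,d\beta
 +\frac{\xi^A}{\xi^0}\,d\mu_A\,.
\end{equation}
This has the form (\ref{darboux}). The components of the new $\Xi$ are constant
multiples of $1/\xi^0$, $\xi^A/\xi^0$, $\beta$ and $\mu_A$. We expand them in
$s=t/\cR$, using $\xi^I=s^{-1}(z^I+s\zeta^I-s^2\cR^2\bar z^I)$. With
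$\chi^A=\zeta^A-z^A\zeta^0$ we get
\begin{equation}
 \frac1{\xi^0}=s+O(s^2)\,,\qquad
 \frac{\xi^A}{\xi^0}=z^A+s\chi^A+O(s^2)\,,\qquad
 \mu_I=w_I+s\,m_I+s^2l_I+O(s^3)\,,
\end{equation}
where
\begin{equation}
\begin{aligned}
 w_I&=\wt\zeta_I-F_{IJ}\zeta^J\,,\\
 m_I&=\cR^2(F_{IJ}\bar z^J-\bar F_I)-\tfrac12F_{IJK}\zeta^J\zeta^K\,,\\
 l_I&=\cR^2F_{IJK}\zeta^J\bar z^K-\tfrac16F_{IJKL}\zeta^J\zeta^K\zeta^L\,.
\end{aligned}
\end{equation}
The identities $z^IF_{IJK}=0$ and $z^IF_{IJKL}=-F_{JKL}$ imply
\begin{equation}
\begin{gathered}
 z^Im_I=-4i(\phi+c)\,,\qquad
 z^Il_I=\tfrac16F_{ABC}\chi^A\chi^B\chi^C\,,\\
 m_A=4i(\phi+c)\,\p_A\cK-\tfrac12F_{ABC}\chi^B\chi^C\,.
\end{gathered}
\end{equation}
The pole and the logarithm cancel in $\beta=\beta_0+s\beta_1+O(s^2)$, and
\begin{equation}
\begin{aligned}
 \beta_0&=-\tfrac12(\sigma+\zeta^Iw_I)+2i(\phi+c)+4ic\log\cR\,,\\
 \beta_1&=4i(\phi+2c)\,\zeta^0-\chi^Am_A-\tfrac13F_{ABC}\chi^A\chi^B\chi^C\,.
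\end{aligned}
\end{equation}
Finally $\cX^+(\p_s)=-4i\phi$ at $s=0$.

We can now read off (\ref{main}) for a leaf at $t=0$. The quantities $z^A$,
$w_I$ and $\beta_0$ are constant, which determines $\wt\zeta_I$ and $\sigma$.
The $2n$ functions $(V,P^A,L_A,M)=\phi^{-1}(1,\chi^A,m_A,\beta_1)$ are harmonic.
Solving for the fields gives
\begin{equation}\label{NSsol}
\begin{aligned}
 e^{2\varphi}&=V\,,\qquad\qquad \zeta^A-z^A\zeta^0=\frac{P^A}{V}\,,\\
 4i(1+cV)\,\p_A\cK(z,\bar z)&=L_A+\frac{F_{ABC}P^BP^C}{2V}\,,\\
 4i(1+2cV)\,\zeta^0&=M+\frac{P^AL_A}{V}+\frac{F_{ABC}P^AP^BP^C}{3V^2}\,.
\end{aligned}
\end{equation}
The Yukawa couplings $F_{ABC}(z)$ are constants here. The second line
determines $\bar z^A(x)$ locally, since its Jacobian is the special K\"ahler
metric. Thus $\bar z^A$ varies while $z^A$ stays fixed. For $n=1$ we have
$\bar w=w-i\zeta^0$, and (\ref{NSsol}) reproduces (\ref{check2}).

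The source $f=-2\pi ik\beta$ has a critical point at $t=0$ when $\zeta=0$. Up to
a constant, (\ref{Sinst}) gives
$S_{\rm inst}=4\pi k(\phi+2c\log\cR)+i\pi k\sigma$, which is the one-loop
fivebrane action known from the corrections to the metric \cite{ASV,APP}.

The leaves at $t=\infty$ give the conjugate family. The loci $t=0$ and
$t=\infty$ are unions of leaves, and the three charts cover the twistor line.
By the theorem of section 4.3, the families (\ref{Dsol}), (\ref{NSsol}) and the
conjugate of (\ref{NSsol}) therefore contain all charged, asymptotically
Euclidean supersymmetric instantons of the perturbative theory.

\subsubsection{The D-instanton corrected moduli space}

With D-instanton corrections one still has $\cX(\p_t)=8i\phi/t$, but now
\cite{APSV,AB}
\begin{equation}\label{TBA}
\begin{aligned}
 \Xi&=\zeta+\cR(t^{-1}\Pi-t\bar\Pi)+\frac1{8\pi^2}\sum_{\gamma}
 \Omega_\gamma\,\gamma\int_{\ell_\gamma}\frac{dt'}{t'}\,
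 \frac{t+t'}{t-t'}\,\Lambda_\gamma(t')\,,\\
 \phi&=\frac{\cR^2K}{4}-c-\frac{i\cR}{32\pi^2}\sum_\gamma\Omega_\gamma
 \int_{\ell_\gamma}\frac{dt}{t}\,\la\gamma,t^{-1}\Pi-t\bar\Pi\ra\,
 \Lambda_\gamma(t)\,.
\end{aligned}
\end{equation}
Here $\Omega_\gamma$ are the BPS indices, $\ell_\gamma$ is the ray
$Z_\gamma/t\in i\mathbb R^-$, and
$\Lambda_\gamma=\log(1-\sigma_\gamma e^{-2\pi i\la\gamma,\Xi\ra})$ with a
quadratic refinement $\sigma_\gamma=\pm1$. The corrected $\alpha$ is given in
\cite{AB}; it serves only to determine $\sigma$. From (\ref{HCY}) we obtain the
corrected stabilisation equations
\begin{equation}
 -\frac{\cR}{2\phi}\,(t^{-1}\Pi+t\bar\Pi)
 -\frac1{8\pi^2\phi}\sum_\gamma\Omega_\gamma\,\gamma
 \int_{\ell_\gamma}\frac{t\,dt'}{(t-t')^2}\,\Lambda_\gamma(t')=H(x)\,.
\end{equation}
Together with $\Xi=\Xi_0$ and $\alpha=\alpha_0$, they solve the field equations
exactly wherever (\ref{TBA}) defines a regular metric. If $t(x)$ meets one of
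the rays, the expressions are continued analytically. We do not address the
convergence of the sum over charges.

For a total charge $\gamma$ that is mutually local with all charges in the sum,
the integrals drop out of $\la\gamma,\Xi\ra$. The action is then exactly
$4\pi\cR|\la\gamma,\Pi\ra|+2\pi i\la\gamma,\zeta\ra$, and all corrections reside
in the relation between $\cR$ and the dilaton.

\subsection{The general solution}

We now return to an arbitrary quaternionic manifold.

\medskip\noindent{\bf The solution}\\[2pt]
Take any solution of the gravity and vector multiplet equations with constant
hypermultiplets. We call it the background. Let $H(x)$ be harmonic in its
metric. Since $(\Xi,\alpha,H)$ are local coordinates, a solution of
(\ref{main}) at one point extends uniquely to a neighbourhood. It can be
continued along any path for as long as $q$ stays in a compact part of $\cM$.

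The first two equations in (\ref{main}) say that $(q(x),t(x))$ lies in one
leaf. Hence $\p_\mu q=e_\mu\otimes\pi$ with $D_\mu\pi=0$. The leaf is null, so
$\wt g_{uv}\p_\mu q^u\p_\nu q^v=0$, and the background equations are unchanged.
The leaf is totally geodesic, so $\nabla^\mu\p_\mu q$ is tangent to it. Because
$dH$ is a parallel coframe,
\begin{equation}\label{linear}
 dH(\nabla^\mu\p_\mu q)=\Box_GH\,.
\end{equation}
For maps into a leaf, (\ref{eom}) is therefore equivalent to $\Box_GH=0$.

The Killing spinors of the background are sums of terms $\eta\otimes a$, where
$\hat\nabla\eta=\mathcal G\eta=0$ and $a$ is a constant doublet. For every such
$\eta$ the spinor $\epsilon=\eta\otimes\pi$ solves (\ref{KSE}), because
$D_\mu\pi=0$ and $[\pi,\pi]=0$. So the instanton preserves one half of the
supersymmetries of its background. In flat space it preserves four of the
eight.

\medskip\noindent{\bf Completeness}\\[2pt]
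Consider a smooth solution of the full theory on a connected four-manifold.
Singular points are removed, and the metric need not be complete. We call the
solution \emph{asymptotically Euclidean} if the manifold contains a region
$\{r\geq r_0\}\subset\mathbb R^4$ on which, for some $0<a\leq2$,
\begin{equation}\label{falloff}
\begin{gathered}
 G_{\mu\nu}=\delta_{\mu\nu}+O(r^{-a})\,,\qquad
 \p_\rho G_{\mu\nu}=O(r^{-1-a})\,,\qquad
 \hat\nabla_\mu=\p_\mu+O(r^{-1-a})\,,\\
 q\to q_\infty\in\cM\,,\qquad
 \p_\mu q^u=-2Q^u\,x_\mu/r^4+o(r^{-3})\,.
\end{gathered}
\end{equation}
Spinors refer to the symmetric vierbein of these coordinates. We call the
solution \emph{charged} if $Q\neq0$.

\medskip\noindent{\bf Theorem.} {\it Let a charged, asymptotically Euclidean
solution admit a non-zero Killing spinor. Then $q$ lifts to a single leaf. The
remaining fields form a supersymmetric background, and $q$ is locally given by
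(\ref{main}) with harmonic $H$.}

\medskip
The proof has four steps.

(i) \emph{The Killing spinor factorizes.} Regard $\epsilon$ as a $4\times2$
matrix. By the first equation in (\ref{KSE}), transport along a curve multiplies
it by invertible matrices from the left and from the right. Its rank is
therefore constant. The connection coefficients are $O(r^{-1-a})$, so along a
ray these matrices have invertible limits. Transport along an arc of a great
circle of radius $r$ is $1+O(r^{-a})$. Hence $\epsilon$ tends uniformly to a
constant $\epsilon_\infty$ of the same rank.

Multiply the hyperino equation by $r^3$ and let $r\to\infty$. Since
$\gamma^\mu x_\mu/r$ is invertible, we get $[Q,\epsilon_\infty]=0$. As $Q\neq0$,
some non-zero doublet annihilates $\epsilon_\infty$, and the rank is one. Thus
locally $\epsilon=\eta\otimes\pi$ with $\eta$ and $\pi$ nowhere zero. The
direction of $\pi$ defines a lift $(q(x),t(x))$.

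(ii) \emph{Twistor functions obey a first order equation.} The gravitino
equation reads $\hat\nabla\eta\otimes\pi+\eta\otimes D\pi=0$. So $D\pi$ is
proportional to $\pi$, and $\theta$ pulls back to zero. The hyperino equation
reads $\gamma^\mu v_\mu\,\eta=0$. By (\ref{df}), the pull-back $u(x)$ of any
twistor function then satisfies
\begin{equation}\label{CR}
 \gamma^\mu\p_\mu u\;\eta=0\,.
\end{equation}

(iii) \emph{Twistor functions are constant near infinity.} For $r\geq r_1$ with
$r_1$ large, the lift lies in one Darboux chart. Let $u$ be one of the Darboux
coordinates minus its value at infinity. Normalize one component of $\pi$ to
unity. Then $\eta$ is a column of $\epsilon$, so it has a non-zero limit and
$\p\eta=O(r^{-1-a})$.

At least one chiral half of $\eta$ has a non-zero limit, and this half solves
(\ref{CR}) by itself. The complex covectors that annihilate a non-zero Weyl
spinor are the $(1,0)$-forms of an orthogonal almost complex structure $J$.
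Thus $du\circ J=i\,du$ and $\p J=O(r^{-1-a})$. We do not need $J$ to be
integrable.

For a real function $\psi$ put $d^c\psi=-d\psi\circ J$. At a given point choose
a unit vector $Y$ such that $Y$ and $JY$ are both tangent to the sphere of
constant $r$, and define $\mathcal D\psi=dd^c\psi(Y,JY)$. Where $u\neq0$ we have
$d^c\log|u|=d\arg u$. Together with (\ref{falloff}) this gives
\begin{equation}\label{Levi}
 \mathcal D\log|u|=0\,,\qquad \mathcal D\,r^2=4+O(r^{-a})>0\,,\qquad
 \mathcal D(-r^{-2})=r^{-4}\,\mathcal D\,r^2\,,
\end{equation}
after enlarging $r_1$ if necessary. At a critical point of $\psi$ one has
$\mathcal D\psi={\rm Hess}\,\psi(Y,Y)+{\rm Hess}\,\psi(JY,JY)$.

Suppose that $u$ does not vanish identically on $r\geq r_1$. The function
$\psi=\log|u|-r^{-2}$ tends to $-\infty$ at infinity, so it attains its maximum
over $r\geq r_1$ at some point $x_0$. There $d\psi=-\lambda\,d(r^2)$ with
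$\lambda\geq0$, and $\lambda=0$ if $x_0$ is an interior point. The function
$\psi+\lambda r^2$ is critical at $x_0$, and its restriction to the sphere
through $x_0$ has a maximum there. Hence
$\mathcal D(\psi+\lambda r^2)\leq0$ at $x_0$. But by (\ref{Levi}) this quantity
equals $(r^{-4}+\lambda)\,\mathcal D\,r^2>0$. The contradiction shows that
$u=0$ for $r\geq r_1$.

(iv) \emph{Continuation to the interior.} Applying the Dirac operator to
(\ref{CR}) gives
\begin{equation}
 (\Box_Gu)\,\eta=-\gamma^\nu\gamma^\mu\,\p_\mu u\,\nabla_\nu\eta\,.
\end{equation}
Since $\eta$ has no zeros, $|\Box_Gu|\leq C|du|$ locally. By Aronszajn's unique
continuation theorem \cite{Aron}, a function obeying this inequality on a
connected domain is constant if it is constant on an open subset.

Consider the set of points near which the lift stays in one leaf. It is open,
and by (iii) it is not empty. Applying unique continuation in a Darboux chart
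around a boundary point shows that it is closed. So the whole lift lies in one
leaf. Normalize $\pi$ to be parallel. Then (\ref{KSE}) gives
$\hat\nabla\eta=\mathcal G\eta=0$. The hypermultiplet stress tensor vanishes, so
the other fields solve their own equations, and (\ref{linear}) shows that $H$ is
harmonic. This completes the proof.

\medskip
The supersymmetric backgrounds are the subject of \cite{GuSa}. Suppose that the
gauge fields vanish and the vector multiplet scalars are constant, as in
\cite{BGLMM}, and that $G$ becomes smooth and complete when finitely many points
are added. Then $G$ is Ricci flat with Euclidean volume growth. By the equality
case of the Bishop-Gromov inequality it is flat $\mathbb R^4$. In this case the
flat metric and the four unbroken supersymmetries both follow from the
existence of one Killing spinor.

The hypothesis $Q\neq0$ was used only in step (i). It excludes Killing spinors
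of rank two, which lead to equations of triholomorphic type \cite{AF}.

\medskip\noindent{\bf Sources and the instanton action}\\[2pt]
An instanton corrects the moduli space through a contour integral over $t$ of
$e^{-f}$, with $f$ a twistor function \cite{APSV,APP}. This motivates defining
point sources by adding
\begin{equation}
 S_{\rm source}=\sum_if_i\big(q(x_i),t_i\big)
\end{equation}
to (\ref{action}), where the $t_i$ are to be varied. We look for solutions in
flat space that lie in one leaf, with $t_i=t(x_i)$. The scalars $q$ are singular
at the sources. We therefore impose the source equations in the variables
$(\Xi,\alpha,H)$, in which they are linear and have a definite meaning.

The variation of $q$ gives
$\nabla^\mu\p_\mu q=\pi\sum_i\delta^4(x-x_i)\grad f_i$, where the prefactor is the
number $\pi$. The right hand side is tangent to the leaf. Comparing
(\ref{charges}) with (\ref{key}) gives $dH(\grad f_i)=-4\pi\gamma_i$, which is
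constant on the leaf. By (\ref{linear}),
\begin{equation}
 \Box H=-4\pi^2\sum_i\gamma_i\,\delta^4(x-x_i)\,.
\end{equation}
This is the first equation in (\ref{bubble}). The variation of $t_i$ gives
\begin{equation}\label{dtf}
 0=\p_tf_i=\frac\pi2\,\cX(\p_t)\,\big(\la\gamma_i,H\ra+2ik_i\big)
 \qquad\text{at }x=x_i\,.
\end{equation}
The divergent self-field drops out because $\la\gamma_i,\gamma_i\ra=0$. What
remains is the second equation in (\ref{bubble}). The variation of $x_i$ gives
$\wt g(\grad f_i,\p_\mu q)=0$, which holds because the leaf is null.

The bulk Lagrangian vanishes, and each $f_i$ is constant on the leaf. Hence
$S_{\rm inst}=f(\Xi_0,\alpha_0)$ with $f=\sum_if_i$, and we may evaluate this at
infinity. Summing (\ref{bubble}) over $i$ gives
$\sum_i(\la\gamma_i,h\ra+2ik_i)=0$. By the expression for $\p_tf_i$ in
(\ref{dtf}), this means that $\p_tf=0$ at $(q_\infty,t_\infty)$. This proves
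(\ref{Sinst}).

The result can be checked without reference to the cores. The scalar charge
obeys $dH(Q)=\sum_i\gamma_i$, so $Q=-\grad f/4\pi$. Under a change of the vacuum,
(\ref{Sinst}) therefore varies by
\begin{equation}
 \delta S_{\rm inst}=-4\pi\,\wt g(Q,\delta q_\infty)
 =\frac1\pi\oint_{S^3_\infty}\wt g(\p_rq,\delta q)\,.
\end{equation}
This is the surface term of (\ref{action}), as the Hamilton-Jacobi relation
requires.

The action does not depend on the positions of the centres. For identical
sources the positions are unconstrained by (\ref{bubble}). The absence of a
force, found at tree level and long distance in \cite{HP}, thus holds for every
quaternionic metric and at every separation for which the solution exists.

\section{Conclusions}

We have shown that the description of supersymmetric instantons by harmonic
functions follows from quaternionic geometry alone. The harmonic functions are
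flat coordinates on a null submanifold of the moduli space, and they are read
off from the slope of the twistor line. The resulting equations (\ref{main}) give
all charged, asymptotically Euclidean supersymmetric solutions of the ungauged
theory. D-instantons and fivebrane instantons correspond to different points of
the twistor line. Quantum corrections change the relation between the harmonic
functions and the scalars, but not the form of (\ref{bubble}) and (\ref{Sinst}).

Our results concern the two-derivative action. For a general target they
guarantee a solution outside neighbourhoods of the centres; we have established
regularity up to the centres only for the perturbative metric with $c\geq0$.
Equation (\ref{neck}) shows that the throat (\ref{throat}), like the second flat
region of the tree level wormhole, lies beyond the range where perturbation
theory can be trusted. It would be interesting to determine where the leaves
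end in the exact moduli space, and to relate the integral over the solutions of
(\ref{bubble}) to the multi-instanton terms in (\ref{TBA}).

\end{document}
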